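\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmu}{\,d\mu}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of one-dimensional symmetry]{A short proof of one-dimensional symmetry for quasilinear equations with unbounded drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farina, Novaga and Pinamonti proved that $h$-stable solutions of
$-\dive(e^{G}a(|\nabla u|)\nabla u)=f(u)e^{G}$ with quadratic energy growth are one-dimensional when $hI\ge\nabla^2G$.
We give a short, self-contained proof by calculus on the open set $\{\nabla u\ne0\}$.
It needs no second derivatives across the critical set and no geometry of level sets, and two hypotheses of the theorem become unnecessary.
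We also prove the accompanying splitting of $G$, and show by an example that its original statement needs a correction when $a(0)=0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Let $f\in C^1(\R)$, $G\in C^2(\R^n)$ and $a\in C^1((0,\infty))$. Assume that, for some $C\ge1$,
\begin{equation}\label{struct}
0<\lambda_1(t):=(ta(t))'\le C\,a(t)\qquad\text{for all }t>0 .
\end{equation}
Put $d\mu=e^G dx$, and let $\lambda_G(x)$ be the largest eigenvalue of $\nabla^2G(x)$.
For a symmetric matrix $S$ we write $S[\xi]=S\xi\cdot\xi$. Subscripts $i,j$ on $u$ and $G$ denote partial derivatives.

Given $u\in C^1(\R^n)$, put $w=|\nabla u|$ and $\Omega=\{w>0\}$. On $\Omega$ we write
\[
\nu=(\nu^1,\dots,\nu^n)=\frac{\nabla u}{w},\qquad a=a(w),\qquad A=a(w)I+wa'(w)\,\nu\otimes\nu .
\]
The matrix $A$ acts as $\lambda_1(w)$ on $\nu$ and as $a$ on $\nu^\perp$. Hence $0<A\le CaI$.

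\begin{theorem}\label{main}
Let $u\in C^1(\R^n)\cap C^2(\Omega)$, let $h\in L^1_{\rm loc}(\R^n)$ with $h\ge\lambda_G$, and put $q=f'(u)+ah$. Suppose that, for all $\varphi\in C^1_c(\Omega)$ and all large $R$,
\begin{align}
\int_\Omega a\nabla u\cdot\nabla\varphi\dmu&=\int_\Omega f(u)\varphi\dmu &&\text{(equation)},\label{eq}\\
\int_\Omega q\varphi^2\dmu&\le\int_\Omega A[\nabla\varphi]\dmu &&\text{($h$-stability)},\label{stab}\\
\int_{\Omega\cap B_R}aw^2\dmu&\le C_0R^2 &&\text{(growth)}.\label{growth}
\end{align}
Then the following hold.
\begin{enumerate}
\item[(i)] $u(x)=u_0(\omega\cdot x)$ for some unit vector $\omega$ and some $u_0\in C^1(\R)$.
\item[(ii)] $(hI-\nabla^2G)[\nabla u]=0$ a.e.\ in $\R^n$.
\item[(iii)] Let $J\subseteq\R$ be an open interval on which $u_0'\neq0$ a.e. On $\{\omega\cdot x\in J\}$ we have
\[
G(x)=\gamma(\omega\cdot x)+g\bigl(x-(\omega\cdot x)\omega\bigr),\qquad \lambda_G(x)=\gamma''(\omega\cdot x)
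\]
with $\gamma,g$ of class $C^2$, and $h=\lambda_G$ a.e.
\item[(iv)] Suppose that $ta(t)\to0$ and $\liminf a(t)>0$ as $t\to0$. If $u$ is nonconstant and solves the equation weakly on all of $\R^n$, then one can take $J=\R$ in \textup{(iii)}.
\end{enumerate}
If $h$ is continuous, the a.e.\ identities in \textup{(ii)} and \textup{(iii)} hold pointwise.
\end{theorem}

\subsection{Relation to the original statement}
The main theorem of Farina, Novaga and Pinamonti \cite[Theorem 1]{FNP} assumes the equation and the stability inequality for all $\varphi\in C^1_c(\R^n)$, with $a\in C^{1,1}_{\rm loc}((0,\infty))$. (We refer throughout to the arXiv version.) It assumes either \eqref{growth}, or that $n=2$ and $aw^2e^G$ is bounded, which implies \eqref{growth}. It also has two hypotheses that we do not need for (i)--(iii). The first is $\nabla u\in H^1_{\rm loc}(\R^n)$. The second is that one of the following holds:
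\begin{itemize}
\item[(A1)] $\Omega=\R^n$;
\item[(A2)] $a\in C^0([0,\infty))$ and $ta(t)\in C^1([0,\infty))$.
\end{itemize}

The conclusions of \cite{FNP} are (i), (ii) and, for nonconstant $u$, (iii) with $J=\R$. Theorem~\ref{main} gives all of them, with two corrections that cannot be avoided.
\begin{itemize}
\item The identities involving $h$ are stated in \cite{FNP} at every point. For $h\in L^1_{\rm loc}$ they must be read almost everywhere, since increasing $h$ at one point preserves the hypotheses.
\item We obtain $J=\R$ under (A1), under (A2) with $a(0)>0$, and whenever the critical set of $u$ has measure zero. The proof in \cite{FNP} asserts that this set always has measure zero. When $a(0)=0$ this can fail, and \emph{the global splitting of $G$ is then false in general}. Section~\ref{example} gives a counterexample.
\end{itemize}

\subsection{Previous proofs}
The proof in \cite{FNP} follows the method of Farina \cite{F} and Farina, Sciunzi and Valdinoci \cite{FSV}. Semilinear equations with drift had been treated in \cite{CNP,CNV}. Besides a logarithmic cutoff, that proof has three parts.
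\begin{enumerate}
\item[(P1)] The equation is differentiated across the critical set, and the test functions are extended to $H^1_0$. This uses $\nabla u\in H^1_{\rm loc}$, (A1) or (A2), and \cite[Lemmas 2.2 and 2.4]{FSV}.
\item[(P2)] Stability is tested with $|\nabla u|\eta$. The result is rewritten in terms of tangential gradients and principal curvatures, using \cite[Lemma 2.3]{FSV} and the identity of Sternberg and Zumbrun \cite{SZ}.
\item[(P3)] Symmetry is deduced from the level set analysis that leads to \cite[Lemma 2.11]{FSV}.
\end{enumerate}

I know of no simpler proof in this generality. For $G=0$, the regularity hypotheses were weakened in \cite{FSV2} for the $p$-Laplacian with $p\ge2$. Recently Sciunzi and Vuono \cite{SV} treated anisotropic operators of $p$-growth, $p>1$, and proved symmetry of stable solutions with bounded gradient in the plane. They use stability only away from the critical set, by truncating $|\nabla u|$. They remove the truncation using weighted second-order regularity theorems, and then proceed as in (P2) and (P3).

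For the Laplacian there is a second classical route \cite{BCN,AC,DF}. One constructs a positive solution $v$ of the linearized equation and applies a Liouville theorem to $u_i/v$. The construction of $v$ rests on linear elliptic theory, which does not apply directly where $A$ degenerates.

\subsection{What is new}
The proof below replaces (P1)--(P3) as follows.
\begin{enumerate}
\item Part (P1) disappears. With $z=(w-\eps)_+$, we test stability with $z\eta$ and the equation for $w$ with $z\eta^2$. The terms containing $\nabla w$ cancel exactly, \emph{before} $\eps$ tends to $0$. The only error is $\eps\int qz\eta^2\dmu$, which contains no second derivatives of $u$. So no information about $\nabla^2u$ near the critical set has to be assumed, proved or quoted. This is the main point.
\item Part (P2) becomes the product rule for $\nabla u=w\nu$. No curvature is computed.
\item Part (P3) becomes one paragraph. We apply connectedness to the set where $\nabla u$ takes a fixed value on a fixed hyperplane. Level sets of $u$ are never considered.
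\end{enumerate}
In particular, Theorem~\ref{main} covers the $p$-Laplacian with drift for $1<p<2$ when $u$ has critical points, a case excluded in \cite{FNP}.

Several ideas are borrowed. Testing stability with the length of the gradient comes from \cite{SZ,F,FSV}. For the Laplacian, it is known that the Sternberg--Zumbrun integrand equals $w^2|\nabla\nu|^2$; see \cite[Section 3]{WW}. The cutoff in Step 3 is classical, and we estimate it shell by shell as in \cite{FMV}. The idea of producing entire hyperplanes, which must then be parallel, is in \cite{FSV}. No result of these papers is used.

\section{Proof of Theorem \ref{main}}

In Steps 1--3 all integrals are over $\Omega$. A \emph{test function} is a Lipschitz function with compact support in $\Omega$. By mollification, \eqref{stab} holds for all test functions.

\subsection*{Step 1: the equation for $w$}
The field $W=a\nabla u$ is $C^1$ in $\Omega$, with $\partial_iW=A\nabla u_i$. By \eqref{eq},
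$\dive W+\nabla G\cdot W+f(u)=0$ in $\Omega$.
Differentiate this in $x_i$, in the sense of distributions, and apply the result to $e^G\psi$. We get
\begin{equation}\label{lin}
\int A\nabla u_i\cdot\nabla\psi\dmu=\int\bigl(f'(u)u_i+a\nabla G_i\cdot\nabla u\bigr)\psi\dmu .
\end{equation}
All coefficients are continuous in $\Omega$, so \eqref{lin} holds for every test function $\psi$.

Take $\psi=\varphi\nu^i$, where $\varphi$ is a test function, and sum over $i$. Since $\sum_i(\nu^i)^2=1$ and $\sum_i\nu^i\nabla\nu^i=0$, we have
\[
\sum_iA\nabla(w\nu^i)\cdot\nabla(\varphi\nu^i)=A\nabla w\cdot\nabla\varphi+w\varphi\sum_iA[\nabla\nu^i].
\]
The integrands on the right of \eqref{lin} sum to $(f'(u)+a\nabla^2G[\nu])w\varphi$. Therefore
\begin{equation}\label{weq}
\int A\nabla w\cdot\nabla\varphi\dmu=\int(q-K)w\varphi\dmu,
\end{equation}
where
\[
K:=\sum_iA[\nabla\nu^i]+a\bigl(h-\nabla^2G[\nu]\bigr).
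\]
Both terms of $K$ are nonnegative, because $A>0$ and $h\ge\lambda_G$.

\subsection*{Step 2: stability}
Let $\eta$ be Lipschitz with compact support in $\R^n$, let $\eps>0$, and put $z=(w-\eps)_+$. Then $z\eta$ and $z\eta^2$ are test functions, since $\{w\ge\eps\}\cap\supp\eta$ is a compact subset of $\Omega$. As $\nabla z=\mathbf 1_{\{w>\eps\}}\nabla w$ a.e., we have
\[
A[\nabla(z\eta)]=A\nabla w\cdot\nabla(z\eta^2)+z^2A[\nabla\eta]\qquad\text{a.e.\ in }\Omega.
\]
Use \eqref{stab} with $\varphi=z\eta$ and \eqref{weq} with $\varphi=z\eta^2$. Since $wz-z^2=\eps z$, we obtain
\[
\int Kwz\eta^2\dmu\le\int z^2A[\nabla\eta]\dmu+\eps\int qz\eta^2\dmu .
\]
Now $|q|z\le|f'(u)|w+|h|\,wa(w)$. This bound does not depend on $\eps$. It is integrable on $\Omega\cap\supp\eta$, because $w$ is bounded there and $ta(t)$ is positive and increasing. So the last term tends to $0$ with $\eps$. Using $z\le w$ and $A\le CaI$ on the right, and monotone convergence on the left, we get
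\begin{equation}\label{key}
\int Kw^2\eta^2\dmu\le C\int aw^2|\nabla\eta|^2\dmu .
\end{equation}

\subsection*{Step 3: the cutoff}
For a large integer $N$ take $\eta=\min\{1,(2-N^{-1}\log|x|)_+\}$, which equals $1$ on $B_{e^N}$. Its gradient vanishes outside the $N$ shells $\{e^k\le|x|\le e^{k+1}\}$, $N\le k<2N$, and has length at most $e^{-k}/N$ on the shell with index $k$. By \eqref{growth}, the right side of \eqref{key} is at most $CC_0e^2/N$. Letting $N\to\infty$ gives $K=0$ a.e.\ in $\Omega$. Thus
\begin{equation}\label{rigid}
\nu\text{ is locally constant in }\Omega,\qquad h=\nabla^2G[\nu]\ \text{ a.e.\ in }\Omega .
\end{equation}
The second statement is (ii).

\subsection*{Step 4: symmetry}
Let $x_0\in\Omega$, $\xi=\nabla u(x_0)$ and $H=x_0+\xi^\perp$. The set $\{x\in H:\nabla u(x)=\xi\}$ is nonempty and closed. It is also open in $H$. Indeed, on a ball around any of its points we have $\nu=\xi/|\xi|$. On that ball, every $\tau\perp\xi$ satisfies $\partial_\tau u=0$, and hence $\partial_\tau\nabla u=\nabla\partial_\tau u=0$. Therefore $\nabla u=\xi$ on the whole hyperplane $H$.

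If two points of $\Omega$ had nonparallel gradients, their hyperplanes would meet, and $\nabla u$ would take two values at one point. So all values of $\nabla u$ lie on one line $\R\omega$. This proves (i).

\subsection*{The splitting of $G$}
Rotate so that $\omega=e_1$, and write $x=(t,y)\in\R\times\R^{n-1}$. Let $J$ be as in (iii). By \eqref{rigid},
\[
G_{11}\le\lambda_G\le h=G_{11}\qquad\text{a.e.\ in }J\times\R^{n-1}.
\]
By continuity, $G_{11}=\lambda_G$ on all of $J\times\R^{n-1}$. There $e_1$ maximizes $\nabla^2G[\,\cdot\,]$ on the unit sphere, so it is an eigenvector: $G_{1j}=0$ for $j\ge2$. Fixing $t_0\in J$, we get
\[
G(t,y)=G(t,0)+\bigl(G(t_0,y)-G(t_0,0)\bigr).
\]
This proves (iii).

For (iv), put $M(t)=e^{G(t,0)}a(|u_0'(t)|)u_0'(t)$, with $M=0$ where $u_0'=0$. This function is continuous. Test the equation with $\alpha(t)\beta(y)$ and let $\beta$ concentrate at $0$. This gives $M'=-e^{G(t,0)}f(u_0)$, so $M\in C^1(\R)$. Suppose that $t_1$ is a nonisolated zero of $u_0'$. Then $M(t_1)=M'(t_1)=0$, so $f$ vanishes at $s=u_0(t_1)$. Since $\liminf_{t\to0}a(t)>0$ and $f\in C^1$, on each bounded interval there is a constant $L$ with
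\[
|u_0'|\le L|M|,\qquad |M'|\le L|u_0-s| .
\]
Gronwall's inequality gives $u_0\equiv s$, a contradiction. So the zeros of $u_0'$ are isolated, and $J=\R$ is allowed. \qed

\section{The splitting need not be global when $a(0)=0$}\label{example}

Take $n=2$, $a(t)=t^2$ and $f(s)=3s(1-s^2)$. Then (A2) holds and $\lambda_1=3a$. Define
\[
u(t,y)=\sin t\quad\text{for }|t|\le\pi/2,\qquad u(t,y)=\pm1\quad\text{for }\pm t\ge\pi/2 .
\]
Then $\nabla u$ is Lipschitz, and $u$ is smooth in $\Omega=\{|t|<\pi/2\}$. Let $G$ be any nonzero smooth function with compact support in $\{t>2\}$, and let $h=\lambda_G$.

The field $e^Ga\nabla u$ equals $(\cos^3t,0)$ in $\Omega$ and vanishes elsewhere. It is $C^1$, with divergence $-e^Gf(u)$. So $u$ is a weak solution on $\R^2$. Also $aw^2e^G\le1$, so both growth conditions of \cite{FNP} hold.

We have $ah\equiv0$, so $q=3-9u^2$. Moreover $A=\operatorname{diag}(3\cos^2t,\cos^2t)$ in $\Omega$, and $A$ extends continuously by $0$ outside $\Omega$. For $\varphi\in C^1_c(\R^2)$, one integration by parts in $t$ gives
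\begin{multline*}
\int_{\R^2}\bigl(A[\nabla\varphi]-q\varphi^2\bigr)\dmu\\
=\int_\Omega\Bigl(3(\cos t\;\partial_t\varphi+\sin t\;\varphi)^2+\cos^2t\,(\partial_y\varphi)^2\Bigr)dt\,dy+6\int_{\R^2\setminus\Omega}\varphi^2\dmu\ \ge0 .
\end{multline*}
There are no boundary terms, since $\cos(\pm\pi/2)=0$.

Thus $u$ is nonconstant and satisfies every hypothesis of \cite[Theorem 1]{FNP}. But a nonzero compactly supported function $G$ is not of the form $\gamma(t)+g(y)$.

\section{The Gaussian weight}

For completeness we also derive the two applications in \cite{FNP}, namely its Theorems 2 and 3. In this section $G=-|x|^2/2$ and $h=\lambda_G=-1$, so $\mu$ is finite. We assume \eqref{struct} and $a\in C^{1,1}_{\rm loc}((0,\infty))$. A \emph{solution} is a $C^1$ weak solution on $\R^n$ in the sense of \cite{FNP}.

As in \cite{FNP}, we use classical interior regularity \cite[Chapter 4]{LU}: a solution is $C^2$ in $\Omega$, and if $a\equiv1$ then every bounded weak solution is $C^2$ in $\R^n$. Let $\zeta\in C_c^1(\R^n)$ satisfy $0\le\zeta\le1$, $|\nabla\zeta|\le1$ and $\zeta=1$ on $B_R$.

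\begin{lemma}\label{energy}
Every bounded solution satisfies $\int aw^2\dmu<\infty$.
\end{lemma}

\begin{proof}
Put $b(t)=ta(t)$ and $m=(C+1)(1+\|u\|_\infty)$. Testing the equation with $u\zeta^{C+1}$ gives
\[
\int wb(w)\zeta^{C+1}\dmu\le\int|uf(u)|\dmu+\int m\,b(w)\zeta^C\dmu .
\]
Where $\zeta w\ge2m$, the last integrand is at most half the integrand on the left. Where $0<\zeta w<2m$, it is at most $m\,b(\zeta w)\le m\,b(2m)$, because $b(t)/t^C$ is nonincreasing and $b$ is increasing by \eqref{struct}. Absorb the first part and let $R\to\infty$.
\end{proof}

The next corollary contains \cite[Theorem 2]{FNP}.

\begin{corollary}
A bounded solution with $u_i>0$ in $\R^n$ for some $i$ is one-dimensional.
\end{corollary}

\begin{proof}
Here $\Omega=\R^n$, and the right side of \eqref{lin} is $\int qu_i\psi\dmu$. The usual choice $\psi=\varphi^2/u_i$ gives
\[
\int q\varphi^2\dmu=\int\Bigl(A[\nabla\varphi]-A\bigl[\nabla\varphi-\varphi\nabla u_i/u_i\bigr]\Bigr)\dmu .
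\]
This implies \eqref{stab}. Apply Lemma~\ref{energy} and Theorem~\ref{main}.
\end{proof}

For $a\equiv1$, the \emph{Morse index} of $u$ is the largest dimension of a subspace of $H^1(\R^n,\mu)$ on which $\int(|\nabla\varphi|^2-f'(u)\varphi^2)\dmu$ is negative definite. The next corollary is \cite[Theorem 3]{FNP}.

\begin{corollary}
If $a\equiv1$, a bounded solution of Morse index $k$ depends, after a rotation, on at most $\max\{1,k-1\}$ variables.
\end{corollary}

\begin{proof}
Let $X=\operatorname{span}\{u_1,\dots,u_n\}$ and $d=\dim X$. After a rotation, $u$ depends on exactly $d$ variables. Since $u\in C^2(\R^n)$ and $A=I$, the derivation of \eqref{lin} is valid on all of $\R^n$. The function $q=f'(u)-1$ is bounded, and $u_i\in L^2(\R^n,\mu)$ by Lemma~\ref{energy}. Taking $\psi=u_i\zeta^2$ gives
\[
\int|\nabla(u_i\zeta)|^2\dmu=\int u_i^2\bigl(q\zeta^2+|\nabla\zeta|^2\bigr)\dmu ,
\]
so $X\subset H^1(\R^n,\mu)$. By \eqref{lin} and density, $X$ lies in the kernel of the bilinear form associated with $Q(\varphi)=\int(|\nabla\varphi|^2-q\varphi^2)\dmu$.

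If $d\ge2$, Theorem~\ref{main} shows that $Q(\varphi)<0$ for some $\varphi\in C_c^1(\R^n)$. Then $\varphi\notin X$, and $Q\le0$ on $X\oplus\R\varphi$. The form defining the Morse index is $Q-\|\cdot\|_{L^2(\mu)}^2$, so it is negative definite on this space. Hence $k\ge d+1$.
\end{proof}

\end{document}
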